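\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newenvironment{proof}{\noindent\textbf{Proof}. }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\large\textbf{A Necessary and Sufficient Condition for the Well-Posedness of\\[2pt]
Discontinuous Superprocesses with Dependent Spatial Motion}}
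\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the martingale problem for superprocesses with dependent spatial motion on the line. The branching mechanism has bounded Borel L\'evy--Khintchine characteristics, and no continuity, criticality or moment condition is imposed. We show that uniqueness always holds, even for degenerate motions. When the individual noise is uniformly non-degenerate, the problem is well-posed if and only if an explicit series diverges. If the series converges, there is no solution on any time interval from any non-zero initial state. The series involves only the large jumps, so the common noise has no influence on the answer. This extends the theorem of [H. He, Stochastic Process. Appl. 119 (2009) 130--166], where the mechanism is critical and twice differentiable in space. The main step is a bound on a negative moment of the conditional log-Laplace functional, obtained by steering a particle with its individual noise alone.
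\end{abstract}

\section{Introduction}

Notation: We write $M(E)$ for the finite Borel measures on $E$ with the weak topology, and $B(E)$ for the bounded Borel functions. Put $\la f,\mu\ra=\int f\,d\mu$ and $|\mu|=\la1,\mu\ra$, and let $\mu^m$ be the $m$-fold product of $\mu$. The symbol $\|\cdot\|$ stands for the supremum norm of a function or the total variation norm of a signed measure. Functions in $C_b^2$ are bounded and continuous together with their first two derivatives, those in $C_c^\infty$ are smooth with compact support, and those in $\hat C$ are continuous and vanish at infinity. A superscript ``$+$'' selects the non-negative elements. Given $\Psi(x,z)$, we abbreviate $x\mapsto\Psi(x,f(x))$ to $\Psi(f)$. Unnumbered constants $C$ may change from line to line.

\bigskip

\textit{Superprocesses with dependent spatial motion} (SDSM) go back to Wang \cite{W97,W98} and to Dawson, Li and Wang \cite{DLW01}; related models appear in \cite{MX01,SA01}. Throughout the paper $c\in C_b^2(\R)$ and $h\in L^2(\R)$, and we assume that
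$$
\rho(x):=\int_\R h(y-x)h(y)\,dy
$$
belongs to $C_b^2(\R)$. Put $a=c^2+\rho(0)$. The underlying particles follow the equations
\begin{equation}\label{sde}
dx_i(t)=c(x_i(t))\,dB_i(t)+\int_\R h(y-x_i(t))\,W(dt,dy),
\end{equation}
where the Brownian motions $B_i$ (individual noises) and the space-time white noise $W$ (common noise) are independent. The branching mechanism is
\begin{equation}\label{psi}
\Psi(x,z)=b(x)z+\frac12\sigma(x)z^2+\int_0^\infty\big(e^{-z\xi}-1+z\xi1_{\{\xi<1\}}\big)\gamma(x,d\xi).
\end{equation}
Here $b$ and $\sigma\ge0$ are Borel functions and $\gamma$ is a kernel from $\R$ to $(0,\infty)$. Our only assumption on them is
\begin{equation}\label{H}
K:=\sup_x\Big[|b(x)|+\sigma(x)+\int_0^\infty(1\wedge\xi^2)\gamma(x,d\xi)\Big]<\infty.
\end{equation}
An SDSM with initial state $\mu\in M(\R)$ is a solution of the $(\cL,\mu)$-martingale problem, where, in terms of the usual variational derivatives,
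\begin{align}
\cL F(\mu)={}&\frac12\int_\R a(x)\frac{d^2}{dx^2}\frac{\delta F(\mu)}{\delta\mu(x)}\mu(dx)
+\frac12\int_{\R^2}\rho(x-y)\frac{d^2}{dx\,dy}\frac{\delta^2F(\mu)}{\delta\mu(x)\delta\mu(y)}\mu(dx)\mu(dy)\nonumber\\
&+\int_\R\Big[\frac12\sigma(x)\frac{\delta^2F(\mu)}{\delta\mu(x)^2}-b(x)\frac{\delta F(\mu)}{\delta\mu(x)}\Big]\mu(dx)\nonumber\\
&+\int_\R\mu(dx)\int_0^\infty\Big[F(\mu+\xi\delta_x)-F(\mu)-\xi1_{\{\xi<1\}}\frac{\delta F(\mu)}{\delta\mu(x)}\Big]\gamma(x,d\xi).\label{gen}
\end{align}

Jumps were brought into the model by He \cite{H09}, who proved well-posedness under three further hypotheses. First, $\inf|c|>0$. Second, the mechanism is critical, that is, $b(x)=\int_{[1,\infty)}\xi\gamma(x,d\xi)$; in particular the large jumps have bounded mean. Third, $\sigma$ and the functions $\int_A(\xi\wedge\xi^2)\gamma(\cdot,d\xi)$ are of class $C^2$ and have limits at infinity. Remark 2.2 of \cite{H09} notes that the method does not reach $c\equiv0$, and that the duality argument of \cite{DLW01} for Borel $\sigma$ has a gap. The other constructions of the SDSM that we know concern quadratic branching. Dawson and Li \cite{DL03} treat $c\equiv0$ by excursions. Li, Wang and Xiong \cite{LWX05} allow a smooth growth rate and immigration. Dawson, Vaillancourt and Wang \cite{DVW19} work in $\R^d$ with a constant branching rate and uniformly elliptic Lipschitz motion.

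We prove that uniqueness needs none of the three hypotheses (Theorem \ref{Tuniq}), and that a bounded mean is by itself enough for existence (Corollary \ref{Cmean}). For a general mechanism existence can fail, and our main result says exactly when. For integers $n\ge1$ put
\begin{align}
\Gamma_n(x)&=\int_{[1,\infty)}(\xi\wedge e^n)\gamma(x,d\xi),\label{Gn}\\
r_n&=\inf\Big\{r>0:\ \max_{|x|\le nr}\ r\int_{x-r}^{x+r}\Gamma_n(y)\,dy\ge1\Big\},\qquad\inf\emptyset=\infty.\label{rn}
\end{align}
Theorem \ref{Tmain} states that, \textit{for $\inf|c|>0$ and $\mu\ne0$, the $(\cL,\mu)$-martingale problem is well-posed if and only if}
\begin{equation}\label{test}
\sum_{n=1}^\infty r_n^2=\infty.
\end{equation}
This covers every motion considered in \cite{H09}, and the condition does not involve $c$, $h$, $b$, $\sigma$ or the small jumps. Sufficiency needs only $\inf a>0$, which is automatic if $\rho(0)>0$. Necessity is false for $c\equiv0$. For degenerate $c$ we have an exact criterion as well (Theorem \ref{Texist}), but it is not explicit.

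When $\gamma$ does not depend on $x$, (\ref{test}) is the classical condition for a continuous-state branching process to be conservative \cite{KW71,G74}; conditions for finitely many types are given in \cite{CL26}. In general the spatial arrangement of the jumps matters. If jumps at $x$ occur at rate one and have size $1+|x|^p$, then (\ref{test}) holds exactly for $-1<p\le2$. The upper threshold is the one found by It\^o and McKean \cite{IM65} for branching Brownian motion with rate $|x|^p$.

Let us describe the proofs. As in \cite{H09}, which follows Stroock \cite{S75}, we first remove the jumps of size at least $l$ and study the resulting `killed' problem through its moments. We use the forward equations of the moment measures in place of a dual process. These equations never differentiate the branching coefficients. A change of measure then relates the full problem to the killed one.

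For existence we freeze $W$, run an inhomogeneous Dawson--Watanabe superprocess, and average over $W$. The conditional log-Laplace functional that appears here was introduced by Xiong \cite{X04} and by Li, Wang and Xiong \cite{LWX05}. We use it in mild form, which makes sense for Borel coefficients. The full problem is solvable for all $\mu$ exactly when the conditional log-Laplace equation with zero terminal value has only the zero solution.

The series has the following meaning. A population of size $e^n$ feels the large jumps as a growth rate $\Gamma_n$. On an interval as in (\ref{rn}) it is multiplied by $e$ in a time of order $r^2$. This way of measuring a potential is familiar from Otelbaev's function in Sturm--Liouville theory. The constraint $|x|\le nr$ says that a fraction $e^{-O(n)}$ of the population can reach the interval in time $nr^2$. Sufficiency of (\ref{test}) is proved by averaging out $W$ with Jensen's inequality and using exponential barriers. For necessity Jensen's inequality points the wrong way, and we must show that the common noise cannot keep the mass away from the favourable intervals. We do this by a Girsanov transformation of the individual noise, which bounds a negative moment of the conditional log-Laplace functional. The order of the moment does not deteriorate, so the bound can be iterated through arbitrarily many scales. A similar comparison of quenched and annealed growth arises in the random walk pinning model \cite{BS10}.

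Section 2 deals with uniqueness and Section 3 with existence. Section 4 proves the series test and gives examples.

\begin{remark}\label{Rcore}\rm
The motion of $m$ particles has generator
$$
G^m=\frac12\sum_{i,j=1}^m\big[c(x_i)^21_{\{i=j\}}+\rho(x_i-x_j)\big]\frac{\partial^2}{\partial x_i\partial x_j}.
$$
Its coefficient matrix is non-negative definite with entries in $C_b^2(\R^m)$. For any such matrix, the closure of the operator defined on $C_c^\infty(\R^m)$ generates a Feller semigroup on $\hat C(\R^m)$ \cite[Theorem 8.2.5]{EK86}. Ellipticity is not required. We denote the closure again by $G^m$ and the semigroup by $(P_t^m)$, and put $P_t=P^1_t$.
\end{remark}

\section{Uniqueness}

\subsection{Killed martingale problem}

Let $\cD$ consist of the functions $F(\nu)=f(\la\phi_1,\nu\ra,\dots,\la\phi_n,\nu\ra)$ with $f\in C_b^2(\R^n)$ and $\phi_i\in C_b^2(\R)$. Let $\cD_0$ be the subclass with $f\in C_c^\infty(\R^n)$ and $\phi_i\in C_c^\infty(\R)^+$. We write $X$ for the coordinate process on the space of c\`adl\`ag $M(\R)$-valued paths, and $\cF_t=\sigma(X_s:s\le t)$. Martingales on this space refer to $(\cF_{t+})$.

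\begin{definition}\rm
A probability measure $\Q$ on $D([0,\infty),M(\R))$ solves the $(\cL,\mu)$-martingale problem if $X_0=\mu$ a.s. and
\begin{equation}\label{mp}
F(X_t)-F(X_0)-\int_0^t\cL F(X_s)\,ds
\end{equation}
is a local martingale for every $F\in\cD_0$. Solutions on $[0,T]$ are defined likewise on $D([0,T],M(\R))$. The problem is well-posed if it has exactly one solution on $[0,\infty)$.
\end{definition}

By (\ref{H}) and Taylor's formula,
\begin{equation}\label{bound}
|\cL F(\nu)|\le C\|f\|_{C^2}(1+|\nu|^2),\qquad F\in\cD,
\end{equation}
where $C$ depends only on $n$, $K$, $\|a\|$ and the $C^2$ norms of the $\phi_i$. Let $\tau_k=\inf\{t:|X_t|>k\}$. We say that $\Q$ solves the problem \textit{up to} $\tau_k$ if $X_0=\mu$ a.s. and (\ref{mp}) stopped at $\tau_k$ is a martingale for all $F\in\cD_0$. By (\ref{bound}), $\Q$ is a solution if and only if this holds for every $k$.

\begin{lemma}\label{Ldom}
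Suppose that $\Q$ solves the $(\cL,\mu)$-martingale problem up to $\tau_k$. Then (\ref{mp}) stopped at $\tau_k$ is a martingale for every $F\in\cD$. For $\phi_i\in C_b^2(\R)$, the process $(\la\phi_i,X_{t\wedge\tau_k}\ra)_{i\le n}$ is a semimartingale. The compensator of its jump measure is the image on $\R^n\setminus\{0\}$ of $1_{\{s\le\tau_k\}}ds\,X_s(dx)\gamma(x,d\xi)$ under $(x,\xi)\mapsto(\xi\phi_i(x))_{i\le n}$.
\end{lemma}

\begin{proof}
By dominated convergence, the stopped martingale property is preserved when $f$ and the $\phi_i$ converge locally in $C^2$ with bounded $C^2$ norms. It therefore extends to $f\in C_b^2(\R^n)$. It then holds for $\phi_i\in C_c^\infty(\R)$, since these are differences of elements of $C_c^\infty(\R)^+$. Another approximation gives $\phi_i\in C_b^2(\R)$.

By \cite[Theorem II.2.42]{JS87}, a c\`adl\`ag process in $\R^n$ is a semimartingale with prescribed characteristics if every $C_b^2$ function of it has the compensator that It\^o's formula assigns to those characteristics. The remaining assertions can thus be read off from (\ref{gen}).
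\end{proof}

The domain used in \cite{H09} lies between $\cD_0$ and $\cD$, so it defines the same martingale problem.

For $l\ge1$, let $\cL_l$ and $\Psi_l$ be obtained from $\cL$ and $\Psi$ on replacing $\gamma(x,d\xi)$ by $1_{\{\xi<l\}}\gamma(x,d\xi)$. We call the $(\cL_l,\mu)$-martingale problem the \textit{killed} problem. Put
$$
q_l(x)=\gamma(x,[l,\infty)),\qquad b_l(x)=b(x)-\int_{[1,l)}\xi\gamma(x,d\xi).
$$
Both functions are bounded, and $q_l\downarrow0$ pointwise as $l\to\infty$.

\begin{lemma}\label{Ltail}
There is a constant $C=C(l,K)$ such that, whenever $\Q$ solves the $(\cL_l,\mu)$-martingale problem on $[0,T]$ up to $\tau_k$,
$$
\Q(\tau_k\le T)\le\exp\{|\mu|-ke^{-CT}\}.
$$
\end{lemma}

\begin{proof}
We may assume $k\ge|\mu|$. By Lemma \ref{Ldom}, $|X_{t\wedge\tau_k}|\le k+l$. Hence any $C^2$ function of the total mass may be used in the stopped problem. For $0\le\theta\le1$,
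$$
\cL_le^{\theta|\nu|}=e^{\theta|\nu|}\la\Psi_l(\cdot,-\theta),\nu\ra\le C\theta|\nu|e^{\theta|\nu|}.
$$
By It\^o's formula, $\exp\{e^{-Ct}|X_t|\}$ stopped at $\tau_k$ is a supermartingale. The claim follows from Markov's inequality.
\end{proof}

\begin{theorem}\label{Tkilled}
The $(\cL_l,\mu)$-martingale problem has at most one solution on $[0,T]$.
\end{theorem}

\begin{proof}
By Lemma \ref{Ltail}, $\sup_{t\le T}|X_t|$ has an exponential moment under any solution. Stopping at $\tau_k$ and letting $k\to\infty$, we see that polynomials in the variables $\la\phi_i,\nu\ra$ give true martingales. If $f$ is a tensor product of $m$ functions in $C_c^\infty(\R)$, then
\begin{equation}\label{poly}
\cL_l\la f,\nu^m\ra=\la(G^m-\bar b)f,\nu^m\ra+\sum_{J\subset\{1,\dots,m\},\,|J|\ge2}\la\Theta_Jf,\nu^{m-|J|+1}\ra.
\end{equation}
Here $\bar b=\sum_ib_l(x_i)$. The operator $\Theta_J$ sets the variables indexed by $J$ equal to a single variable $x$ and multiplies by the bounded function $\sigma(x)1_{\{|J|=2\}}+\int_{(0,l)}\xi^{|J|}\gamma(x,d\xi)$. Linear combinations of tensor products are $C^2$-dense in $C_c^\infty(\R^m)$. So by Remark \ref{Rcore} the martingale property associated with (\ref{poly}) holds for all $f$ in the domain of $G^m$.

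Let $\Q$ and $\Q'$ be two solutions. Suppose that $(X_{t_0},\dots,X_{t_j})$ has the same law under both, where $0=t_0<\dots<t_j=s$. Let $Y\ge0$ be a bounded Borel function of this vector, and put
$$
\Delta_t^m=\Q[YX_t^m]-\Q'[YX_t^m],\qquad s\le t\le T.
$$
These signed measures have total variation bounded in $t$, and $\Delta^m_s=0$. We show by induction on $m\ge1$ that they vanish. If those of lower order vanish, then (\ref{poly}) gives
\begin{equation}\label{fwd}
\la f,\Delta_t^m\ra=\int_s^t\la(G^m-\bar b)f,\Delta_u^m\ra\,du.
\end{equation}
Take $f$ in the domain of $(G^m)^2$. Apply (\ref{fwd}) at time $r$ to $G^mP^m_{t-r}f$ and integrate over $r$. By Fubini's theorem,
$$
\int_s^t\la G^mP^m_{t-r}f,\Delta^m_r\ra\,dr=\int_s^t\la(G^m-\bar b)(P^m_{t-u}f-f),\Delta^m_u\ra\,du.
$$
Together with (\ref{fwd}) this yields $\la f,\Delta_t^m\ra=-\int_s^t\la\bar bP^m_{t-u}f,\Delta_u^m\ra du$. Such $f$ are dense in $\hat C(\R^m)$, so $\|\Delta^m_t\|\le\|\bar b\|\int_s^t\|\Delta^m_u\|du$. Gronwall's inequality gives $\Delta_t^m=0$.

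For $g\in B(\R)^+$, the variable $\la g,X_t\ra$ therefore has the same moments under $Y\cdot\Q$ and $Y\cdot\Q'$. It has an exponential moment, so $\Q[Ye^{-\la g,X_t\ra}]=\Q'[Ye^{-\la g,X_t\ra}]$. Thus $(X_{t_0},\dots,X_{t_j},X_t)$ has the same law under $\Q$ and $\Q'$. Induction on $j$ finishes the proof.
\end{proof}

\subsection{Uniqueness for the full problem}

Let $T_l=\inf\{t>0:|X_t|-|X_{t-}|\ge l\}$. On every path, $T_l\to\infty$ as $l\to\infty$.

\begin{lemma}\label{Lkill}
Let $\Q$ solve the $(\cL,\mu)$-martingale problem on $[0,T]$. Then the killed problem has a solution $\Q^l_\mu$ on $[0,T]$, and for bounded $\cF_T$-measurable $Y$,
\begin{equation}\label{kill}
\Q[Y;T_l>T]=\Q^l_\mu\Big[Y\exp\Big\{-\int_0^T\la q_l,X_s\ra ds\Big\}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $F\in\cD$. Apply Lemma \ref{Ldom} with the constant $1$ among the $\phi_i$. It shows that $F(X_{T_l})1_{\{T_l\le t\}}$ has compensator
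$$
\int_0^{t\wedge T_l}ds\int_\R X_s(dx)\int_{[l,\infty)}F(X_s+\xi\delta_x)\gamma(x,d\xi).
$$
Subtracting from $F(X_{t\wedge T_l})$, we find that
$$
1_{\{t<T_l\}}F(X_t)-\int_0^{t\wedge T_l}\big[\cL_lF(X_s)-\la q_l,X_s\ra F(X_s)\big]ds
$$
is a local martingale. Put $Z_t=1_{\{t<T_l\}}\exp\{\int_0^t\la q_l,X_s\ra ds\}$. Integration by parts shows that $Z_tF(X_t)-\int_0^tZ_s\cL_lF(X_s)ds$ is a local martingale. Taking $F=1$, so is $Z$. By another integration by parts, so is
$$
Z_t\Big(F(X_t)-\int_0^t\cL_lF(X_s)\,ds\Big).
$$
All these processes are bounded when stopped at $\tau_k$. Hence $\Q_k:=Z_{T\wedge\tau_k}\cdot\Q$ is a probability measure that solves the killed problem up to $\tau_k$. By Lemma \ref{Ltail},
$$
\Q[Z_T]\ge\Q_k(\tau_k>T)\to1\qquad(k\to\infty).
$$
So $Z$ is a martingale, and $\Q_\mu^l:=Z_T\cdot\Q$ solves the killed problem. Formula (\ref{kill}) follows from the definition of $Z$.
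\end{proof}

\begin{theorem}\label{Tuniq}
For every $\mu\in M(\R)$, the $(\cL,\mu)$-martingale problem has at most one solution on $[0,\infty)$, and at most one on each $[0,T]$.
\end{theorem}

\begin{proof}
By Theorem \ref{Tkilled}, the right side of (\ref{kill}) does not depend on $\Q$. Let $l\to\infty$.
\end{proof}

\section{Existence}

\subsection{Branching in a frozen environment}

Let $W$ and a Brownian motion $B$ be defined on the two factors of a product space, and let $(\cG_t)$ be their augmented filtration. We write $\E$ for the full expectation and $\E^B$ for the expectation over $B$ with $W$ fixed. Since
$$
\int_\R\big(h(y-x)-h(y-x')\big)^2dy=2\big(\rho(0)-\rho(x-x')\big)\le\|\rho''\|\,|x-x'|^2,
$$
the coefficients of (\ref{sde}) are Lipschitz. Let $\eta_{s,t}(x)$ be the strong solution driven by $(W,B)$ and started from $x$ at time $s$. By \cite[Section 4.5]{K90} it has a version that is a.s. continuous in $(s,t,x)$ and satisfies $\eta_{s,t}=\eta_{u,t}\circ\eta_{s,u}$ for all $s\le u\le t$. Put
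$$
P^W_{s,t}f(x)=\E^Bf(\eta_{s,t}(x)),\qquad\text{so that}\qquad\E P^W_{s,t}f=P_{t-s}f.
$$
For a.e. $W$, the maps $\eta_{s,t}$ over non-overlapping intervals are independent under $\E^B$. This holds for rational endpoints by Fubini's theorem, and for all endpoints by continuity. For such $W$, the space-time process of the particle is Markov with continuous paths, and its semigroup preserves bounded continuous functions. It is therefore a Hunt process. The kernels $P^W_{s,t}$ depend only on the increments of $W$ over $[s,t]$, and their joint law is invariant under time shifts.

We use the following standard result; see \cite{F88} and \cite[Chapters 2 and 5]{L11}. Let $(\Pi_t)$ be the Borel semigroup of a conservative Hunt process in a locally compact separable metric space $E$. Let $\psi$ be a mechanism on $E$ of the form (\ref{psi})--(\ref{H}) with bounded jump sizes. For $f,g\in B(E)^+$, the equation $v_t=\Pi_tf+\int_0^t\Pi_{t-s}[g-\psi(v_s)]ds$ has a unique non-negative solution that is bounded on bounded time intervals. Moreover there is a c\`adl\`ag Markov process in $M(E)$ for which, from the initial state $\mu$, the variable $\exp\{-\la f,X_t\ra-\int_0^t\la g,X_s\ra ds\}$ has mean $e^{-\la v_t,\mu\ra}$ for all such $f,g$.

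Apply this to the space-time process and to $\Psi_l$, and project onto the space variable. We obtain the law $\Q_\mu^{l,W}$ of a c\`adl\`ag inhomogeneous Markov process in $M(\R)$ with
\begin{gather}
\Q^{l,W}_\mu\exp\Big\{-\la f,X_t\ra-\int_0^t\la g,X_s\ra ds\Big\}=e^{-\la v_{0,t},\mu\ra},\label{lap}\\
v_{s,t}=P^W_{s,t}f+\int_s^tP^W_{s,u}\big[g-\Psi_l(v_{u,t})\big]du,\qquad0\le s\le t.\label{cll}
\end{gather}
Successive approximation shows that $v_{s,t}(x)$ is jointly measurable in $(s,t,x,W)$ and that
\begin{equation}\label{ind}
v_{s,t}\text{ is independent of }\cG_s,\qquad v_{s,t}(x)\text{ has the law of }v_{0,t-s}(x).
\end{equation}

Differentiating (\ref{lap}) and (\ref{cll}) in $f$, with $g=0$, gives the usual moment formulas. The mean measure of $X_t$ is $\mu P^W_{0,t}$ modified by the Feynman--Kac weight of $-b_l$. The covariance measure has mass at most $Ct|\mu|$ for $t\le1$. Each cumulant of $|X_t|$ is bounded by a multiple of $|\mu|$, locally uniformly in $t$. Hence, with constants independent of $W$,
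\begin{align}
\big\|\Q_\mu^{l,W}[X_t^j]-(\mu P^W_{0,t})^j\big\|&\le Ct(|\mu|+|\mu|^j),&&j=1,2,\quad t\le1,\label{mom1}\\
\Q^{l,W}_\mu[\,|X_t|^j]&\le C(j,T)(1+|\mu|^j),&&j\ge1,\quad t\le T.\label{mom2}
\end{align}

\begin{theorem}\label{Tkex}
The measure $\Q^l_\mu:=\E\,\Q^{l,W}_\mu$ solves the $(\cL_l,\mu)$-martingale problem.
\end{theorem}

\begin{proof}
By (\ref{cll}), the conditional transition kernels over non-overlapping intervals are independent and stationary. So under $\Q_\mu^l$ the process $X$ is homogeneous Markov. Denote its semigroup by $(Q_t)$. Fix $\phi\in C_c^\infty(\R)^+$ and put $F(\nu)=e^{-\la\phi,\nu\ra}$. Then $\cL_lF(\nu)=F(\nu)[\la g_1,\nu\ra+\la g_2,\nu^2\ra]$, where
$$
g_1=\Psi_l(\phi)-\tfrac12a\phi'',\qquad g_2(x,y)=\tfrac12\rho(x-y)\phi'(x)\phi'(y).
$$
The function $g_1$ is bounded Borel, and $g_2$ is bounded and Lipschitz. In this proof $O(t^\alpha)$ denotes a quantity bounded by $Ct^\alpha(1+|\mu|^3)$ for $t\le1$.

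\textit{Step 1}. We have $\E|\eta_{0,s}(x)-x|^2\le\|a\|s$. With (\ref{mom1}) this gives $\Q^l_\mu[(\la\phi,X_s\ra-\la\phi,\mu\ra)^2]\le Cs(1+|\mu|^2)$ for $s\le1$. By the Cauchy--Schwarz inequality, (\ref{mom2}), and then (\ref{mom1}) again,
\begin{align}
Q_s\cL_lF(\mu)&=F(\mu)\,\Q^l_\mu\big[\la g_1,X_s\ra+\la g_2,X_s^2\ra\big]+O(s^{1/2})\nonumber\\
&=F(\mu)\big[\la P_sg_1,\mu\ra+\la g_2,\mu^2\ra\big]+O(s^{1/2}).\label{step1}
\end{align}

\textit{Step 2}. Let $v$ solve (\ref{cll}) with $f=\phi$ and $g=0$. Write $D:=\la v_{0,t}-\phi,\mu\ra=D_1-D_2$, where
$$
D_1=\la P^W_{0,t}\phi-\phi,\mu\ra,\qquad D_2=\int_0^t\la P^W_{0,s}\Psi_l(v_{s,t}),\mu\ra\,ds.
$$
Then $|D_2|\le Ct|\mu|$ and $\E|D|^3=O(t^{3/2})$. Also $\E D_1=\frac12\int_0^t\la P_s(a\phi''),\mu\ra ds$. We have $\sup_y\E|v_{s,t}(y)-\phi(y)|\le C\sqrt t$, and $\Psi_l(x,\cdot)$ is locally Lipschitz uniformly in $x$. So (\ref{ind}) yields
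$$
-\E D=\int_0^t\la P_sg_1,\mu\ra\,ds+O(t^{3/2}).
$$
By It\^o's formula and the Lipschitz property of the coefficients, $\phi(\eta_{0,t}(x))-\phi(x)$ differs from $\phi'(x)[c(x)B_t+\int_0^t\!\int h(y-x)W(ds,dy)]$ by at most $Ct$ in $L^2$. Taking $\E^B$ and integrating in $x$, we see that $D_1$ differs from $\int_0^t\!\int\la h(y-\cdot)\phi',\mu\ra W(ds,dy)$ by at most $Ct|\mu|$ in $L^2$. Hence $\frac12\E D^2=t\la g_2,\mu^2\ra+O(t^{3/2})$. Now expand $Q_tF(\mu)=\E e^{-\la\phi,\mu\ra-D}$ to second order in $D$ and compare with (\ref{step1}). This gives
\begin{equation}\label{step2}
Q_tF(\mu)-F(\mu)-\int_0^tQ_s\cL_lF(\mu)\,ds=O(t^{3/2}).
\end{equation}

\textit{Step 3}. For any $t>0$, divide $[0,t]$ into $n\ge t$ equal parts and apply (\ref{step2}) on each. By the semigroup property and (\ref{mom2}), the left side of (\ref{step2}) is at most $C(t,\mu)n^{-1/2}$ in absolute value. So it is zero, and the Markov property gives the martingale property for $F$.

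Finally let $f\in C_c^\infty(\R^n)$. The function $f(-\log y_1,\dots,-\log y_n)$ extends smoothly to $[0,1]^n$, where it is a $C^2$ limit of polynomials. Thus $f$ is a limit in $C_b^2([0,\infty)^n)$ of linear combinations of the functions $e^{-k\cdot z}$, $k\in\{0,1,\dots\}^n$. By (\ref{bound}) and (\ref{mom2}), the martingale property extends to $\cD_0$.
\end{proof}

\subsection{Restoring the large jumps}

Put
$$
\Phi(x,z)=\int_{[1,\infty)}(1-e^{-z\xi})\gamma(x,d\xi),\qquad
\Phi_l(x,z)=\int_{[1,l)}(1-e^{-z\xi})\gamma(x,d\xi)+q_l(x),
$$
and $\Phi_\infty=\Phi$. Then $-\Psi=\Phi-\Psi_1$ and $q_l-\Psi_l=\Phi_l-\Psi_1$. The functions $\Phi_l$ decrease in $l$, and $0\le\Phi_l-\Phi\le q_l$. Given $f\in B(\R)^+$, let $v^l$ solve (\ref{cll}) with $g=q_l$.

\begin{lemma}\label{Lmax}
As $l\to\infty$, $v^l_{s,t}$ decreases to the maximal bounded non-negative solution $V_{s,t}f$ of
\begin{equation}\label{full}
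v_{s,t}=P^W_{s,t}f-\int_s^tP^W_{s,u}\Psi(v_{u,t})\,du,\qquad0\le s\le t.
\end{equation}
This solution satisfies (\ref{ind}) and is bounded by $z_0:=(1+\|f\|)e^{Kt}-1$.
\end{lemma}

\begin{proof}
Let $v^\infty$ denote any bounded non-negative solution of (\ref{full}), if there is one. Since $\Phi_l\le K$ and $-\Psi_1(x,z)\le Kz$, Gronwall's inequality gives $v^l\le z_0$ for $1\le l\le\infty$. Let $C_0$ be a Lipschitz constant of $\Psi_1(x,\cdot)$ on $[0,z_0]$, uniform in $x$. By variation of constants,
\begin{equation}\label{mono}
v^l_{s,t}=e^{-C_0(t-s)}P^W_{s,t}f+\int_s^te^{-C_0(u-s)}P^W_{s,u}\big[C_0v^l_{u,t}-\Psi_1(v^l_{u,t})+\Phi_l(v^l_{u,t})\big]du.
\end{equation}
For finite $l$, the function $C_0z-\Psi_1(x,z)+\Phi_l(x,z)$ is non-decreasing and uniformly Lipschitz in $z\in[0,z_0]$. For $l<l'\le\infty$ we therefore have
$$
\|(v^{l'}_{s,t}-v^l_{s,t})^+\|\le C\int_s^t\|(v^{l'}_{u,t}-v^l_{u,t})^+\|\,du,
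$$
so that $v^{l'}\le v^l$. The decreasing limit of the $v^l$ solves (\ref{full}) by dominated convergence. It dominates $v^\infty$ and inherits (\ref{ind}).
\end{proof}

\begin{theorem}\label{Texist}
Any solution $\Q$ of the $(\cL,\mu)$-martingale problem on $[0,T]$ satisfies
\begin{equation}\label{lapfull}
\Q\,e^{-\la f,X_t\ra}=\E\,e^{-\la V_{0,t}f,\mu\ra},\qquad t\le T,\quad f\in B(\R)^+.
\end{equation}
The $(\cL,\mu)$-martingale problem is well-posed if and only if
\begin{equation}\label{cons}
\la V_{0,t}0,\mu\ra=0\quad\text{a.s., for every }t>0.
\end{equation}
If this holds for all $\mu$, the solutions form a Markov family.
\end{theorem}

\begin{proof}
By (\ref{kill}), (\ref{lap}) and Theorems \ref{Tkilled} and \ref{Tkex}, we have $\Q[e^{-\la f,X_t\ra};T_l>t]=\E e^{-\la v^l_{0,t},\mu\ra}$. Letting $l\to\infty$ gives (\ref{lapfull}). The case $f=0$ shows that (\ref{cons}) is necessary.

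Assume (\ref{cons}). For $l'>l$, apply Lemma \ref{Lkill} with $\cL_{l'}$ in place of $\cL$, so that $q_l$ is replaced by $q_l-q_{l'}\le q_l$. On $\cF_t$, both $\Q^{l'}_\mu$ and $\Q^l_\mu$ then dominate the measure $\exp\{-\int_0^t\la q_l,X_s\ra ds\}\cdot\Q^l_\mu$. By (\ref{lap}) and (\ref{cons}), the mass of this measure tends to one as $l\to\infty$. Hence $(\Q^l_\mu)$ is Cauchy in total variation on each $\cF_t$. The limits are consistent and define a probability measure $\Q_\mu$ on $D([0,\infty),M(\R))$.

For $F\in\cD_0$ we have $\cL_lF\to\cL F$ pointwise, and (\ref{bound}) holds uniformly in $l$. So the martingale property up to each $\tau_k$ passes to the limit. Thus $\Q_\mu$ is a solution, and it is unique by Theorem \ref{Tuniq}.

If (\ref{cons}) holds for all $\mu$, then (\ref{kill}) and the Markov property of $\Q^l_\mu$ give
$$
\Q_\mu[YF(X_{s+t});T_l>s+t]=\Q_\mu\big[Y\,\Q_{X_s}[F(X_t);T_l>t];T_l>s\big]
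$$
for bounded Borel $F$ and bounded $\cF_s$-measurable $Y$. The Markov property follows as $l\to\infty$.
\end{proof}

\begin{corollary}\label{Cmean}
Let $\Gamma_\infty(x)=\int_{[1,\infty)}\xi\gamma(x,d\xi)$. If $\Gamma_\infty$ is bounded, the $(\cL,\mu)$-martingale problem is well-posed for every $\mu$. If $c\equiv0$, it suffices that $\Gamma_\infty$ be locally bounded.
\end{corollary}

\begin{proof}
We have $-\Psi(x,z)\le(K+\Gamma_\infty(x))z$. In the first case, Gronwall's inequality gives $V_{s,t}0=0$. If $c\equiv0$, then $P^W_{s,u}(x,\cdot)$ is the point mass at $\eta_{s,u}(x)$. So $z(s)=(V_{s,t}0)(\eta_{0,s}(x))$ satisfies $z(s)\le\int_s^t[K+\Gamma_\infty(\eta_{0,u}(x))]z(u)du$. The path is bounded on $[0,t]$, hence $z=0$.
\end{proof}

\section{The series test}

Put $a_0=\inf a$, $a_1=\sup a$ and $c_0=\inf|c|$. From $\frac12(1\wedge y)\le1-e^{-y}\le1\wedge y$ we get
\begin{equation}\label{PhiG}
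\tfrac12(z\wedge e^{-n})\Gamma_n(x)\le\Phi(x,z)\le(z+e^{-n})\Gamma_n(x).
\end{equation}
The maximum in (\ref{rn}) is continuous in $r$ and non-decreasing in $r$ and $n$. So it is at least one exactly when $r\ge r_n$, and $(r_n)$ is non-increasing. The $r_n$ are all infinite if $\Gamma_1=0$ a.e., and all finite otherwise. Let
$$
N_k=\#\{n\ge1:r_n>2^{-k}\}\in\{0,1,\dots,\infty\},\qquad k\ge0.
$$
Changing the order of summation shows that $\sum_k4^{-k}N_k$ is comparable to $\sum_n(r_n\wedge1)^2$. Hence
\begin{equation}\label{dyadic}
\sum_nr_n^2=\infty\quad\Longleftrightarrow\quad\sum_k4^{-k}N_k=\infty.
\end{equation}

\subsection{The divergent case}

\begin{lemma}\label{Lscales}
If (\ref{test}) holds, there are integers $n_j\ge1$ and numbers $1\ge d_1\ge d_2\ge\dots>0$ such that
$$
d_j<r_{n_j},\qquad n_{j+1}d_{j+1}\ge2n_jd_j,\qquad\sum_jn_jd_j^2=\infty.
$$
\end{lemma}

\begin{proof}
If some $N_k$ is infinite, take $d_j=2^{-k}$ and $n_j=2^j$. Otherwise put $R(k)=2^{-k}N_k$. By (\ref{dyadic}), $\sum_k2^{-k}R(k)=\infty$, so $R$ is unbounded. Choose $k_1$ with $N_{k_1}\ge1$, and let $k_{j+1}$ be the first $k>k_j$ with $R(k)\ge2R(k_j)$. Then
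$$
\sum_{k_j\le k<k_{j+1}}2^{-k}R(k)\le4\cdot2^{-k_j}R(k_j).
$$
So $d_j=2^{-k_j}$ and $n_j=N_{k_j}$ have the required properties.
\end{proof}

\begin{lemma}\label{LFK}
Suppose that $a_0>0$. Let $r>0$, and let $p\in B(\R)^+$ satisfy $r\int_Ip(y)dy\le1$ for every interval $I$ of length $2r$. Then, with $C_1$ depending only on $a_0$ and $a_1$,
$$
\E\exp\Big\{\frac{|\eta_{0,t}(x)|}r+\int_0^tp(\eta_{0,s}(x))\,ds\Big\}\le C_1\exp\Big\{\frac{|x|}r+\frac{C_1t}{r^2}\Big\}.
$$
\end{lemma}

\begin{proof}
Put $\psi(x)=r\int_\R e^{-|x-y|/r}p(y)a(y)^{-1}dy$. Splitting the integral into intervals of length $2r$ gives $0\le\psi\le3/a_0$. Moreover $|\psi'|\le\psi/r$, the function $\psi'$ is Lipschitz, and $\psi''=\psi/r^2-2p/a$ a.e. So $g(x)=e^{\psi(x)}\cosh(x/r)$ satisfies
$$
\frac a2g''+pg\le\frac{a}{2r^2}\big[\psi+(\psi+1)^2\big]g\le\frac C{r^2}g\quad\text{a.e.}
$$
Since $a_0>0$, the occupation times formula shows that the particle spends no time in a Lebesgue null set. By the It\^o--Tanaka formula,
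$$
g(\eta_{0,t}(x))\exp\Big\{\int_0^tp(\eta_{0,s}(x))ds-Ct/r^2\Big\}
$$
is a non-negative local supermartingale. It remains to note that $\frac12e^{|x|/r}\le g(x)\le e^{3/a_0}e^{|x|/r}$.
\end{proof}

\begin{theorem}\label{Tdiv}
If $a_0>0$ and (\ref{test}) holds, then the $(\cL,\mu)$-martingale problem is well-posed for every $\mu\in M(\R)$.
\end{theorem}

\begin{proof}
Fix $T>0$ and put $\bar v_t(x)=e^{-KT}\E[V_{0,t}0(x)]\in[0,1]$ for $t\le T$. By Theorem \ref{Texist} it suffices to show that $\bar v=0$. Split (\ref{full}), with terminal time $t_0+t$, at time $t$, and take expectations using (\ref{ind}). Since $\Phi(x,\cdot)$ is concave and vanishes at zero, we obtain
\begin{equation}\label{sub}
\bar v_{t_0+t}\le P_t\bar v_{t_0}+\int_0^tP_{t-s}\big[K\bar v_{t_0+s}+\Phi(\bar v_{t_0+s})\big]ds,\qquad t_0+t\le T.
\end{equation}
Take $n_j$ and $d_j$ from Lemma \ref{Lscales}, and put
$$
R_j=n_jd_j,\qquad w_j(x)=\exp\{(|x|-R_j)/d_j\}.
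$$
Then $n_j\ge R_j\to\infty$, and $w_j\to0$ pointwise.

Fix $j\ge2$, write $n=n_j$ and $r=d_j$, and let $p=\Gamma_n1_{[-nr,nr]}$. The intersection of $[-nr,nr]$ with an interval of length $2r$ lies in an interval of that length centred in $[-nr,nr]$. As $r<r_n$, Lemma \ref{LFK} applies to $p$. Outside $[-nr,nr]$ we have $\Phi\le K\le Kw_j$. Together with (\ref{PhiG}) this gives
$$
\Phi(x,z)\le p(x)(z+e^{-n})+Kw_j(x).
$$
Suppose that $\bar v_{t_0}\le w_j$. Then $\tilde v_t=\bar v_{t_0+t}+e^{-n}$ satisfies $\tilde v_0\le2w_j$ and, by (\ref{sub}),
$$
\tilde v_t\le P_t\tilde v_0+\int_0^tP_{t-s}\big[(K+p)\tilde v_s+Kw_j\big]ds.
$$
Let $(S_t)$ be the Feynman--Kac semigroup of the particle with the bounded potential $K+p$. Iterating the last inequality, and using Lemma \ref{LFK} and $r\le1$, we get
$$
\bar v_{t_0+t}\le2S_tw_j+K\int_0^tS_sw_j\,ds\le C_2e^{C_2t/r^2}w_j,
$$
where $C_2\ge1$ does not depend on $j$. Let $j$ be so large that $n_j\ge4\log C_2$. For $t\le n_jd_j^2/(4C_2)$ it follows that
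$$
\bar v_{t_0+t}(x)\le e^{n_j/2}w_j(x)=\exp\{(|x|-R_j/2)/d_j\}.
$$
Since $\bar v\le1$, $d_j\le d_{j-1}$ and $R_j\ge2R_{j-1}$, for these $t$ we have
$$
\bar v_{t_0+t}\le(\bar v_{t_0+t})^{d_j/d_{j-1}}\le w_{j-1}.
$$

Thus, for large $j$, the bound $\bar v\le w_j$ on a time interval $[0,t_0]$ implies $\bar v\le w_{j-1}$ on $[0,T\wedge(t_0+n_jd_j^2/(4C_2))]$. Given a large $i$, choose $J$ with $\sum_{j=i+1}^Jn_jd_j^2\ge4C_2T$. Starting from $\bar v_0=0\le w_J$, we obtain $\bar v\le w_i$ on $[0,T]$. Let $i\to\infty$.
\end{proof}

\subsection{The convergent case}

In this subsection $c_0>0$. Put
$$
\kappa=\tfrac32(1+a_1),\qquad\theta=c_0^2/\kappa^2\in(0,1].
$$
The next lemma steers a particle to a prescribed region in almost every environment. Its cost does not depend on how concentrated the target density $\pi$ is. This is where we use the existence of local times on the line.

\begin{lemma}\label{Lsteer}
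Let $x\in\R$ and $s,R>0$, and write $\eta_t=\eta_{0,t}(x)$. Let $\pi$ be a probability density vanishing outside $[x-R,x+R]$. There is a non-negative $(\cG_t)$-progressive process $H$ such that
\begin{gather}
\E^B\int_0^sH_t\,(a\pi)(\eta_t)\,dt=\sqrt s\quad\text{a.s.},\label{H1}\\
\E\int_0^sH_t^{1+\theta}(a\pi)(\eta_t)\,dt\le\sqrt s\,\exp\{(2+R/\sqrt s)^2\}.\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
The process $\eta$ is a continuous martingale with $d\la\eta\ra_t=a(\eta_t)dt$. Let $\ell^y_t$ be its jointly continuous local time \cite[Chapter VI]{RY99}. We take $\sgn0=-1$.

\textit{Step 1}. Fix $y$ with $|y-x|\le R$. Put $Z_t=\sqrt s+|\eta_t-y|-\ell^y_t$. By Tanaka's formula, $dZ_t=\sgn(\eta_t-y)d\eta_t$. For $t<s$ define
$$
\zeta_t=1+\frac{Z_t}{\sqrt{s-t}},\qquad A_t=\int_0^t\frac{\zeta_u^2\,du}{s-u},\qquad
M_t=-\kappa\int_0^t\frac{\sgn(\eta_u-y)\,\zeta_u}{c(\eta_u)\sqrt{s-u}}\,dB_u,
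$$
and $D^y_t=\exp\{M_t-\frac12\la M\ra_t\}$. Note that $\zeta_0\le2+R/\sqrt s$, and that $\zeta_t\ge1$ as long as $\ell_t^y\le\sqrt s$.

With respect to $dt/(s-t)$, the drift of $\zeta$ has density $(\zeta-1)/2$. The brackets $\la\zeta\ra$, $\la M\ra$ and $\la M,\zeta\ra$ have densities $a$, $\kappa^2\zeta^2/c^2$ and $-\kappa\zeta$, where $a$ and $c$ are evaluated at $\eta_t$. Consider
$$
\Xi_t=(D^y_t)^{1+\theta}\exp\{\zeta_t^2+A_t\}.
$$
By It\^o's formula, its drift is $\Xi_t\,dt/(s-t)$ multiplied by
$$
\frac{\theta(1+\theta)\kappa^2\zeta^2}{2c^2}+\zeta(\zeta-1)+a+\zeta^2+2a\zeta^2-2(1+\theta)\kappa\zeta^2.
$$
For $\zeta\ge1$ this is at most $\zeta^2(3+3a_1-2\kappa)=0$. So $\Xi$ is a local supermartingale on $[0,s)$ until $\ell^y$ reaches $\sqrt s$.

\textit{Step 2}. For $0<\alpha<\sqrt s$ let $\tau=\inf\{t:\ell^y_t>\alpha\}$, and put $\tau^k=\tau\wedge\inf\{t<s:A_t\ge k\}$. Before $\tau$ we have $A_t\ge\log(s/(s-t))$, so $\tau^k\le s(1-e^{-k})$. The events $\{\tau^k=\tau\}$ increase to $\{\tau<s\}$. By Step 1,
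\begin{equation}\label{super}
\E\big[(D^y_{\tau^k})^{1+\theta}\exp\{A_{\tau^k}\}\big]\le e^{\zeta_0^2}.
\end{equation}
The process $B$ remains a Brownian motion when the whole of $W$ is added to $\cG_0$, and $\la M\ra_{\tau^k}\le\kappa^2k/c_0^2$. Novikov's criterion gives $\E^BD^y_{\tau^k}=1$ a.s. On $\{\tau^k<\tau\}$ we have $A_{\tau^k}=k$. So (\ref{super}) shows that $D^y_{\tau^k}1_{\{\tau^k<\tau\}}\to0$ in $L^{1+\theta}$. Letting $k\to\infty$, we obtain
$$
\E^B[D^y_\tau;\tau<s]=1\quad\text{a.s.},\qquad\E[(D^y_\tau)^{1+\theta};\tau<s]\le e^{\zeta_0^2}.
$$

\textit{Step 3}. Put $H^y_t=D^y_t1_{\{\ell^y_t<\sqrt s\}}$ for $t<s$. Integrating the last relations over $\alpha\in(0,\sqrt s)$ gives
$$
\E^B\int_0^sH^y_t\,d\ell^y_t=\sqrt s\quad\text{a.s.},\qquad
\E\int_0^s(H_t^y)^{1+\theta}d\ell^y_t\le\sqrt s\,e^{(2+R/\sqrt s)^2}.
$$
Stochastic integrals whose integrands depend measurably on a parameter have jointly measurable versions \cite{SY78}. We may therefore take $H^y_t$ measurable for the product of the Borel $\sigma$-field in $y$ and the optional $\sigma$-field. Integrate both relations against $\pi(y)dy$. Almost surely, for all non-negative Borel $g$,
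$$
\int_\R dy\int_0^sg(t,y)\,d\ell^y_t=\int_0^sg(t,\eta_t)a(\eta_t)\,dt.
$$
This gives (\ref{H1}) and (\ref{H2}) with $H_t=H_t^{\eta_t}$.
\end{proof}

For a constant $\lambda\in(0,1]$ write $v_{s,t}=V_{s,t}\lambda$, and define
$$
\underline v(t,x)=\big(\E[v_{0,t}(x)^{-\theta}]\big)^{-1/\theta},\qquad0\le t\le1.
$$
For $\lambda,t\le1$ a single constant $C_0$ serves in (\ref{mono}), and $C_0z-\Psi_1(x,z)\ge0$ on $[0,z_0]$. Hence
\begin{equation}\label{low}
v_{0,t}(x)\ge e^{-C_0}\Big[\lambda+\E^B\int_0^t\Phi\big(\eta_{0,u}(x),v_{u,t}(\eta_{0,u}(x))\big)du\Big].
\end{equation}

\begin{lemma}\label{Lstep}
There is an integer $C_3\ge1$, independent of $\lambda$, with the following property. Let $I\subset[x-R,x+R]$ be an interval and let $r>0$ satisfy $r\int_I\Gamma_n(y)dy\ge1$. Let $L\ge n$ and $0<s\le t\le1$. If $\underline v\ge e^{-L}$ on $[t-s,t]\times I$, then
$$
\underline v(t,x)\ge\frac{\sqrt s}r\exp\Big\{-C_3\Big(1+\frac{R^2}s\Big)-L\Big\}.
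$$
\end{lemma}

\begin{proof}
Put $U(u,y)=1\wedge e^Lv_{u,t}(y)>0$. By (\ref{ind}), $U(u,\cdot)$ is independent of $\cG_u$, and
\begin{equation}\label{U}
\E[U(u,y)^{-\theta}]\le1+\big(e^L\underline v(t-u,y)\big)^{-\theta}\le2,\qquad u\le s,\quad y\in I.
\end{equation}
Let $\pi=\Gamma_n1_I/\int_I\Gamma_n$, so that $\pi\le r\Gamma_n$. Since $L\ge n$, (\ref{PhiG}) gives $\Phi(y,v_{u,t}(y))\ge\frac12e^{-L}U(u,y)\Gamma_n(y)$. By (\ref{low}), with $\eta_u=\eta_{0,u}(x)$,
$$
v_{0,t}(x)\ge\frac{e^{-C_0-L}\sqrt s}{2a_1r}\,Y,\qquad
Y:=\frac1{\sqrt s}\,\E^B\int_0^sU(u,\eta_u)(a\pi)(\eta_u)\,du.
$$
Take $H$ from Lemma \ref{Lsteer}. By (\ref{H1}), for a.e. $W$ the weight $s^{-1/2}H_u(a\pi)(\eta_u)$ is a probability density in the variables $(u,B)$. The quantity $Y$ is at least the mean of $U(u,\eta_u)/H_u$ under this density. Jensen's inequality gives
$$
Y^{-\theta}\le\frac1{\sqrt s}\,\E^B\int_0^sU(u,\eta_u)^{-\theta}H_u^{1+\theta}(a\pi)(\eta_u)\,du.
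$$
The pair $(H_u,\eta_u)$ is $\cG_u$-measurable. Conditioning on $\cG_u$ and using (\ref{U}) and (\ref{H2}), we get
$$
\E[Y^{-\theta}]\le2\exp\{(2+R/\sqrt s)^2\}\le2\exp\{8(1+R^2/s)\}.
$$
The claim follows.
\end{proof}

\begin{theorem}\label{Tconv}
If $c_0>0$ and $\sum_nr_n^2<\infty$, then for every $\mu\ne0$ and $T>0$ the $(\cL,\mu)$-martingale problem has no solution on $[0,T]$.
\end{theorem}

\begin{proof}
We may assume $T\le1$. Put $L_k=N_k+k$ for $k\ge1$. By (\ref{dyadic}), these are integers increasing to infinity with $\sum_k4^{-k}L_k<\infty$. Since $r_{L_k}\le2^{-k}$, there are intervals $I_k=[x_k-2^{-k},x_k+2^{-k}]$ with
$$
|x_k|\le2^{-k}L_k,\qquad2^{-k}\int_{I_k}\Gamma_{L_k}(y)\,dy\ge1.
$$
Let $\mathcal S(k,L,t_0)$ be the statement that $\underline v\ge e^{-L}$ on $[t_0,T]\times I_k$. We apply Lemma \ref{Lstep} in two ways, both with $I=I_k$, $r=2^{-k}$ and $n=L_k$.

\textit{Step 1: growth on one interval}. Put $C_4=e^{4C_3+2}$. Take $x\in I_k$, $R=2^{1-k}$ and $s=C_44^{-k}$. Then $R^2/s\le1$ and $\sqrt s/r=e^{2C_3+1}$. So for $L\ge L_k$,
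\begin{equation}\label{stay}
\mathcal S(k,L,t_0)\ \Longrightarrow\ \mathcal S(k,L-1,t_0+C_44^{-k}).
\end{equation}

\textit{Step 2: passage to the next interval}. Let $k\ge2$. Points of $I_{k-1}$ and $I_k$ are at distance at most $R=6\cdot2^{-k}L_k$. Take $s=36\cdot4^{-k}L_k$. Then $R^2/s=L_k$ and $\sqrt s/r\ge1$, so
$$
\mathcal S(k,L_k,t_0)\ \Longrightarrow\ \mathcal S\big(k-1,(1+2C_3)L_k,t_0+36\cdot4^{-k}L_k\big).
$$
Now apply (\ref{stay}) on $I_{k-1}$ until the level has come down to $L_{k-1}$. This takes fewer than $(1+2C_3)L_k$ applications. With $C_5=36+4C_4(1+2C_3)$ we obtain
\begin{equation}\label{move}
\mathcal S(k,L_k,t_0)\ \Longrightarrow\ \mathcal S(k-1,L_{k-1},t_0+C_54^{-k}L_k).
\end{equation}

\textit{Step 3: conclusion}. Choose $k_0\ge1$ with $C_5\sum_{k>k_0}4^{-k}L_k\le T/2$. This choice does not depend on $\lambda$. By (\ref{low}), $\underline v\ge\lambda e^{-C_0}$. So $\mathcal S(k,L_k,0)$ holds for some $k>k_0$ depending on $\lambda$. Iterating (\ref{move}) gives $\mathcal S(k_0,L_{k_0},T/2)$ for every $\lambda\in(0,1]$.

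Let $J$ be a bounded interval with $\mu(J)>0$. One more application of Lemma \ref{Lstep}, with $t=T$ and $s=T/2$, gives $\underline v(T,\cdot)\ge\varepsilon$ on $J$, where $\varepsilon>0$ is independent of $\lambda$. By Jensen's inequality,
$$
\E\big[\la V_{0,T}\lambda,\mu\ra^{-\theta}\big]\le(\varepsilon\mu(J))^{-\theta},\qquad0<\lambda\le1.
$$
So $\la V_{0,T}\lambda,\mu\ra$ does not tend to zero in probability as $\lambda\downarrow0$. If a solution $\Q$ existed on $[0,T]$, then (\ref{lapfull}) would give $\E e^{-\la V_{0,T}\lambda,\mu\ra}=\Q e^{-\lambda|X_T|}\to1$. This is a contradiction.
\end{proof}

Theorems \ref{Tdiv} and \ref{Tconv} together give the main result.

\begin{theorem}\label{Tmain}
Suppose that $c,\rho\in C_b^2(\R)$, that $\inf|c|>0$, and that the Borel coefficients $(b,\sigma,\gamma)$ satisfy (\ref{H}). Define $r_n$ by (\ref{Gn}) and (\ref{rn}). The following are equivalent.
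\begin{enumerate}
\item[\rm(i)] The $(\cL,\mu)$-martingale problem is well-posed for every $\mu\in M(\R)$.
\item[\rm(ii)] For some $\mu\ne0$ and some $T>0$, it has a solution on $[0,T]$.
\item[\rm(iii)] $\sum_{n\ge1}r_n^2=\infty$.
\end{enumerate}
\end{theorem}

\subsection{Examples}

\begin{example}\rm
If $\gamma$ does not depend on $x$, then $r_n^2=1/(2\Gamma_n)$. By (\ref{PhiG}), condition (\ref{test}) becomes $\int_{0+}dz/\Phi(z)=\infty$. This is the condition of \cite{KW71,G74}.
\end{example}

\begin{example}\rm
Let $\gamma(x,d\xi)=\xi^{-1-\alpha(x)}d\xi$, where $\alpha$ is Borel with values in a compact subset of $(0,2)$. If $\alpha\ge1$ a.e., then $\Gamma_n\le n+1$ a.e., so $r_n^2\ge1/(2n+2)$. Otherwise there is $\varepsilon>0$ such that $\Gamma_n\ge e^{\varepsilon n}$ for all $n$ on a fixed set of positive measure. If $x_0$ is a density point of this set, then $r_n\le(1+|x_0|)/n$ for large $n$. Thus (\ref{test}) holds if and only if $\alpha\ge1$ a.e.
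\end{example}

\begin{example}\label{Ep}\rm
Let $p\in\R$, and for $x\ne0$ let $\gamma(x,\cdot)$ be the unit mass at $1+|x|^p$. Put $\gamma(0,\cdot)=0$. The mean is finite at every point, and $\Gamma_n(x)=(1+|x|^p)\wedge e^n$ for $x\neq0$.

For $p>0$, taking $x=nr$ in (\ref{rn}) gives $r_n\le n^{-p/(p+2)}$. The inequality $2r_n^2(1+(2nr_n)^p)\ge1$ gives a lower bound of the same order. For $-1<p\le0$, the integrals of $\Gamma_n$ over unit intervals are uniformly bounded, so $\inf_nr_n>0$. For $p\le-1$ we have $\int_0^r\Gamma_n(y)dy\ge n+\log r$ when $e^{-n}\le r\le1$, so $r_n\le2/n$ for large $n$. Hence (\ref{test}) holds if and only if $-1<p\le2$.
\end{example}

\begin{remark}\rm
The hypothesis $\inf|c|>0$ in Theorem \ref{Tmain} cannot be weakened to $\inf a>0$. Take $c\equiv0$, $\rho(0)>0$ and $p>2$ in Example \ref{Ep}. The series converges, yet the problem is well-posed by Corollary \ref{Cmean}. If $c$ is replaced by any non-zero constant, however small, there is no solution from any $\mu\ne0$.
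\end{remark}

\begin{remark}\rm
Take $h=0$, $c=1$ and $\Psi=-\Phi$. Theorems \ref{Texist} and \ref{Tmain} then say that $\partial_tu=\frac12u''+\Phi(x,u)$ with $u(0,\cdot)=0$ has only the trivial bounded non-negative mild solution on every $[0,T]$ if and only if (\ref{test}) holds. For sources that do not depend on $x$, uniqueness of the trivial solution is characterized by Osgood's condition in \cite{LRS17}.
\end{remark}

\end{document}
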